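\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}

\title[Surjective dissipative relations]
{Surjective dissipative relations and the closed graph theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Arendt, Chalendar and Moletsane showed that dissipativity and surjectivity force a linear relation on a Banach space to be invertible and $m$-dissipative. We give a proof of a few lines which uses no duality and no compactness. One application of the dissipativity inequality shows that the closure of the relation is injective. The closed graph theorem and the Neumann series do the rest.
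\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Dissipativity is the standard route to contraction semigroups on a Banach space $X$. By the Lumer--Phillips Theorem \cite{LP61}, a densely defined operator $A$ generates a $C_0$-semigroup of contractions exactly when it is \emph{$m$-dissipative}, that is, dissipative with $\ran(\lambda-A)=X$ for some $\lambda>0$. For differential operators it is often the equation $Au=f$, rather than $\lambda u-Au=f$, that can be solved directly. So one would like to allow $\lambda=0$.

Arendt, Chalendar and Moletsane \cite[Theorem 1.2]{ACM23} proved that this is legitimate. Their result covers linear relations, i.e.\ arbitrary subspaces of $X\times X$, and hence operators, which we identify with their graphs.

\begin{thm}\label{th:main}
For a linear relation $A$ on a real or complex Banach space $X$, these two conditions are equivalent:
\begin{itemize}
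\item[(i)] $A$ is $m$-dissipative and invertible;
\item[(ii)] $A$ is dissipative and $\ran A=X$.
\end{itemize}
\end{thm}

In (ii) the relation is not assumed to be closed, densely defined or single-valued. The case of densely defined operators is attributed in \cite{ACM23} to Thomaschewski \cite[Theorem 3.4.13]{Tho03}, whose thesis we have not consulted.

The only earlier proof of the full statement known to us is that of \cite{ACM23}. It has two main stages. First, a closed range theorem for relations is established. It gives a description of surjectivity through the adjoint relation, hence the stability of surjectivity under small perturbations, and hence the $m$-dissipativity of the closure $\overline A$ \cite[Theorems 2.4 and 2.5, Corollary 2.7]{ACM23}. Second, $\overline A$ is shown to be injective, by means of a weak* cluster point of $\lambda R(\lambda,\overline A)'x'$ as $\lambda\to0+$, for a suitable functional $x'$ \cite[Section 4]{ACM23}.

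Here we reverse the order. Injectivity of $\overline A$ can be read off from the definition of dissipativity, before any resolvent is known to exist. The inverse is then a bounded operator, and the perturbation step reduces to a Neumann series. Adjoint relations, the closed range theorem, the Hahn--Banach and Banach--Alaoglu Theorems and the resolvent identity all drop out. The two tools which remain, the closed graph theorem and the Neumann series, are used in the earlier proof as well \cite[Propositions 2.1 and 3.1]{ACM23}.

The individual steps have classical precedents, which we list after the proof. The point of this note is that they suffice. Section~\ref{sec:2} contains the definitions and the entire proof of Theorem~\ref{th:main}. In Section~\ref{sec:3} we deduce the usual resolvent estimate and a version in which $A$ may have a kernel.

\section{Surjective dissipative relations}\label{sec:2}

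Throughout, $X$ is a Banach space over $\K=\R$ or $\C$, and ${\mathcal L}(X)$ is the space of bounded linear maps on $X$. For a \emph{relation} on $X$, i.e.\ a subspace $A\subset X\times X$, and for $\lambda\in\K$ we put
\begin{align*}
\ker A&=\{x:(x,0)\in A\},\\
\ran A&=\{y:(x,y)\in A\mbox{ for some }x\in X\},\\
\lambda-A&=\{(x,\lambda x-y):(x,y)\in A\}.
\end{align*}
Our terminology agrees with \cite{ACM23}. Thus $A$ is \emph{invertible} if it is closed in $X\times X$, $\ker A=\{0\}$ and $\ran A=X$. It is \emph{dissipative} if
\begin{equation}\label{eq:diss}
\lambda\|x\|\leq\|\lambda x-y\|\qquad((x,y)\in A,\ \lambda>0),
\end{equation}
and \emph{$m$-dissipative} if moreover $\ran(\lambda-A)=X$ for some $\lambda>0$.

\begin{lem}\label{lem:orth}
If $A$ is a dissipative relation, then $\|x\|\leq\|x-y\|$ for all $x\in\ker A$ and $y\in\ran A$. In particular, $\ker A\cap\ran A=\{0\}$.
\end{lem}

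\begin{proof}
Choose $v$ with $(v,y)\in A$ and let $\lambda>0$. The pair
\[
(x+\lambda v,\lambda y)=(x,0)+\lambda(v,y)
\]
lies in $A$. Inserting it in \eqref{eq:diss} and dividing by $\lambda$ gives
\[
\|x+\lambda v\|\leq\|x+\lambda v-y\|.
\]
Now let $\lambda\to0+$. For the last claim take $y=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
$(i)\Rightarrow(ii)$ holds by definition.

$(ii)\Rightarrow(i)$ Since \eqref{eq:diss} passes to limits, the closure $\overline A$ of $A$ in $X\times X$ is dissipative. Its range is $X$, so $\ker\overline A=\{0\}$ by Lemma~\ref{lem:orth}. Hence for each $y\in X$ there is exactly one $Qy\in X$ with $(Qy,y)\in\overline A$. As $A$ itself contains a pair with second entry $y$, that pair must be $(Qy,y)$. Thus
\[
A=\overline A=\{(Qy,y):y\in X\},
\]
and $A$ is invertible. The map $Q:X\to X$ is linear and has a closed graph, so it is bounded. Take $\lambda>0$ with $\lambda\|Q\|<1$. By the Neumann series $\Id-\lambda Q$ is bijective, and therefore
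\[
\ran(\lambda-A)=\{\lambda Qy-y:y\in X\}=X.\qedhere
\]
\end{proof}

Lemma~\ref{lem:orth} says that the kernel is orthogonal to the range in the sense of Birkhoff. For bounded operators this is known from the theory of numerical ranges, see Sinclair \cite{Sin70}. Testing \eqref{eq:diss} on a perturbed vector is the device behind the usual proof that densely defined dissipative operators are closable, see \cite{LP61} and \cite[Proposition II.3.14]{EN00}. The passage from $\ker\overline A=\{0\}$ to $A=\overline A$ is the one made in \cite{ACM23}. The final step, from a bounded inverse to the range condition, is standard; see for instance \cite[Lemma 42]{MZ23} for operators on Hilbert spaces.

\begin{rem}
On a Hilbert space, \eqref{eq:diss} means that $\re\langle x,y\rangle\leq0$ for all $(x,y)\in A$, which is symmetric in $x$ and $y$. There the injectivity of $\overline A$ amounts to the closability argument just mentioned, applied to the inverse relation. On a Banach space the inverse need not be dissipative. For example, on $\R^2$ with the maximum norm let $A(a,b)=(2b-2a,-b)$. Then $A$ is bijective, and it is dissipative because $\|A+2\Id\|\leq2$. But for $y=(4,-3)$ we have $A^{-1}y=(1,3)$ and
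\[
\|4y-A^{-1}y\|=15<16=4\|y\|.
\]
This is why Lemma~\ref{lem:orth} works with $A$ and not with its inverse.
\end{rem}

\begin{rem}
The appearance of the closed graph theorem is natural, since Theorem~\ref{th:main} contains the Hellinger--Toeplitz Theorem. Indeed, let $S$ be a symmetric linear map defined on all of a complex Hilbert space $H$. Then $\{(iSy,y):y\in H\}$ is dissipative and surjective, and the bounded operator $Q$ obtained above is $iS$.
\end{rem}

\section{Resolvents and relations with a kernel}\label{sec:3}

The \emph{resolvent set} $\rho(A)$ consists of those $\lambda\in\K$ for which $\lambda-A$ is invertible. By the closed graph theorem, this means that
\[
\lambda-A=\{(R(\lambda,A)z,z):z\in X\}
\]
for some $R(\lambda,A)\in{\mathcal L}(X)$. Since $m$-dissipativity is often expressed through resolvents, we include the well-known argument leading to that formulation.

\begin{cor}\label{cor:res}
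If $A$ is a dissipative relation with $\ran A=X$, then $[0,\infty)\subset\rho(A)$ and $\|\lambda R(\lambda,A)\|\leq1$ for all $\lambda>0$.
\end{cor}

\begin{proof}
Let $\mu\in\rho(A)$ and $R=R(\mu,A)$. Then
\[
\lambda-A=\{(Rz,z+(\lambda-\mu)Rz):z\in X\},
\]
so the Neumann series gives $\lambda\in\rho(A)$ whenever $|\lambda-\mu|\,\|R\|<1$. By Theorem~\ref{th:main}, $\rho(A)$ contains $0$, and hence some $\mu>0$. For every positive $\mu\in\rho(A)$, \eqref{eq:diss} yields $\|R(\mu,A)\|\leq1/\mu$, and thus $(0,2\mu)\subset\rho(A)$. Iteration completes the proof.
\end{proof}

So far Lemma~\ref{lem:orth} was needed only for $y=x$. The full inequality allows us to weaken the surjectivity assumption.

\begin{cor}\label{cor:ker}
Let $A$ be a dissipative relation with $\ker A+\ran A=X$. Then $\ran A$ is closed, the sum is direct, and $A$ is $m$-dissipative.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:orth} the sum is direct and the projection onto $\ker A$ along $Y:=\ran A$ is contractive. So $Y$ is closed. Let $y\in Y$ and $(v,y)\in A$. Subtracting from $v$ its component in $\ker A$, we may assume that $v\in Y$. Hence $A\cap(Y\times Y)$ is a surjective dissipative relation on the Banach space $Y$. By Theorem~\ref{th:main} there is $\lambda>0$ with $Y\subset\ran(\lambda-A)$. Also $\ker A\subset\ran(\lambda-A)$, because $(x/\lambda,x)\in\lambda-A$ for $x\in\ker A$. Thus $\ran(\lambda-A)=X$.
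\end{proof}

\begin{exam}
On the real space $C[0,1]$ let $Au=u''$ for those $u\in C^2[0,1]$ with $u'(0)=u'(1)=0$. Given such a $u$, after a change of sign there is $t\in[0,1]$ with $u(t)=\|u\|_\infty$. Then $u'(t)=0$, even if $t$ is an endpoint, and so $u''(t)\leq0$. Hence $\lambda u(t)-u''(t)\geq\lambda\|u\|_\infty$ for $\lambda>0$, and $A$ is dissipative. The kernel consists of the constants, and two integrations show that the range consists of the functions with integral $0$. Thus $A$ is not surjective, but it is $m$-dissipative by Corollary~\ref{cor:ker}.
\end{exam}

\end{document}
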